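\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{On Tail-Optimal Scheduling in the $M/G/k$ Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the light-tailed $M/G/k$ queue with known job sizes and preemption, and ask which policy minimizes the constant $C$ in the response time tail $Ce^{-\gamma t}$. The answer has been known for one server, and for several servers only in the heavy-traffic limit. We give an optimal policy for every $k$ at a fixed load. Instead of following the jobs in the queue, we follow the waiting time of a virtual job together with the state of the servers at the end of that wait. This pair evolves in the same way under a large class of policies, which leaves us free to reorder the queue in batches. The optimal constant is the product of a constant of this process and the value per job of a deterministic batch problem. Knowledge of future arrivals does not lower it. The result holds whenever the job size tail decays at a rate larger than $\gamma$, and so at every load if the sizes are bounded. When it decays at a smaller rate, a simpler policy makes the response time tail asymptotically equal to the job size tail. Finally, we show that first-come, first-served and all Boost policies are strictly suboptimal for every $k\ge2$.
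\end{abstract}

\section{Introduction}

This paper is about scheduling a multi-server queue so that long response times are as rare as possible. The question comes from computing centers, whose service agreements usually concern a high percentile of the response time $T$ rather than its mean. With light-tailed job sizes, $P(T>t)$ behaves like $Ce^{-\gamma t}$ under a good policy. The best decay rate $\gamma$ is well understood, so the task is to minimize the \emph{tail constant} $C$. With several servers, two aims conflict. Serving small jobs early shortens many response times at little cost to the others. But a job can use only one server, so postponing a large job may leave servers idle later, and the lost capacity delays the jobs that follow.

For a single server the problem has been solved. First-come, first-served (FCFS) has the best decay rate (Stolyar and Ramanan \cite{SR}), and Wierman and Zwart \cite{WZ} conjectured that it also has the best constant. Grosof et al.\ \cite{Nudge} disproved this with the Nudge policy, which Van Houdt \cite{VH} and Charlet and Van Houdt \cite{CVH} refined. Yu and Scully \cite{YS} then found an optimal policy, $\gamma$-Boost, which serves jobs in order of arrival time minus a size-dependent boost. Harlev et al.\ \cite{HYS} treat unknown sizes.

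Less is known for several servers. Sadowsky and Szpankowski \cite{SS} derive waiting time asymptotics under FCFS. The work closest to ours is that of Yu et al.\ \cite{YHAS}, who prove that $\gamma$-Boost has an asymptotically optimal tail constant in the $M/G/k$ queue as the load tends to one. Their simulations show that at lower loads it can be worse than FCFS, and that giving some priority to large jobs helps. To our knowledge, neither the optimal constant nor an optimal policy has been found for any $k\ge2$ at a fixed load.

Here we find both. Our state description resembles a device that Adan, Hathaway and Kulkarni \cite{AHK} use for a different problem, the FCFS queue with two classes of impatient customers. They replace the contents of the queue by the virtual waiting time, supplemented by the state of the servers at the future moment when the virtual customer enters service. We construct such a pair for preemptive scheduling. It is a Markov process, and its path is the same under all policies that obey one rule about large jobs, however they order the other jobs. This separates the two aims above. The rule minimizes the loss of capacity, and the remaining freedom can be spent on the order of service. We show that the optimal tail constant is
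\[
C^*=\kappa\, C_U ,
\]
where $C_U$ is the tail constant of the workload in this Markov process and $\kappa$ is the value per job of a deterministic batch problem. The rule about large jobs comes from makespan scheduling (McNaughton \cite{McN}, Hong and Leung \cite{HL}). Passing from the tail constant to a batch problem with exponential costs, through the pole of the transform, is the idea of \cite{YS}. For $k=1$ that problem is solved by sorting. For $k\ge2$ we have no such solution, and we work instead by cutting and joining schedules.

In Sect.~\ref{sec:model} we analyze the virtual waiting time process, and in Sect.~\ref{sec:batch} the batch problem. In Sect.~\ref{sec:opt} we construct the policy and prove that it is optimal. That section also covers the case in which the tail is dominated by a job's own size. In Sect.~\ref{sec:comp} we compare the optimum with FCFS and Boost.

\section{M/G/k System}\label{sec:model}

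\subsection{Model}

Jobs arrive according to a Poisson process with rate $\lambda$ on the real line. Job $j$ arrives at time $a_j$ and has size $S_j$, which is known on arrival. The sizes are independent copies of $S>0$. There are $k\ge2$ servers of unit speed. A \emph{schedule} gives each job present a service rate in $[0,1]$, and the rates sum to at most $k$. Thus preemption and sharing a server are allowed, but no job can use more than one server.

A \emph{policy} $\pi$ is a schedule that is jointly stationary with the input. It may be randomized and may depend on the future. It is \emph{online} if, for each $x$, the history of the system up to time $x$ is independent of the input after $x$. We write $T$ for the response time of a typical job.

Let $X=S/k$, and let $A(x,y]$ be the sum of the $X_j$ over the arrivals in $(x,y]$. We assume that $\rho=\lambda E(X)<1$ and that there are $0<\gamma<\gamma'$ with
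\begin{equation}\label{eq:gamma}
\lambda\big(E(e^{\gamma X})-1\big)=\gamma,\qquad E(e^{\gamma' X})<\infty .
\end{equation}
This is the usual light-tail condition. It holds at every load for bounded and for phase-type sizes. It implies
\begin{equation}\label{eq:mart}
E\big(e^{\gamma (A(0,y]-y)}\big)=1,\qquad y\ge0 .
\end{equation}
The tail constant of $\pi$ is
\[
C(\pi)=\limsup_{t\to\infty}e^{\gamma t}P(T>t).
\]
Let $\beta=\sup\{\theta:E(e^{\theta S})<\infty\}$. Since $T\ge S$, every tail constant is infinite if $\beta<\gamma$. Our main case is therefore $\beta>\gamma$, and we return to $\beta<\gamma$ in Sect.~\ref{sec:special}. For bounded sizes $\beta=\infty$. For exponential sizes, $\beta>\gamma$ means $\rho>1-1/k$.

The letters $K$ and $\epsilon$ denote positive constants that depend only on the model and may change from line to line. We often use the Mecke formula \cite{LP}: the mean of a nonnegative sum over the jobs equals $\lambda$ times the integral over $a$ of the mean term of an independent job inserted at time $a$.

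\subsection{Virtual waiting time process}

Suppose that the jobs present have remaining sizes $r_j$, with sum $L$. Define
\[
W=\max\Big\{w\ge0:\ \sum_j\min(r_j,w)\ge kw\Big\},
\]
and let $R$ be the list of the positive numbers among the $r_j-W$. The function $\sum_j\min(r_j,w)-kw$ is concave. It is nonnegative on $[0,W]$, zero at $W$ and negative afterwards. Hence $R$ has at most $k-1$ entries.

Call job $j$ \emph{critical} if $r_j\ge W$. If at most $k$ jobs are present, all are critical. Otherwise at most $k-1$ are. A schedule with piecewise constant rates is \emph{efficient} if it serves each critical job at rate 1, and works at total rate $k$ when more than $k$ jobs are present. An example is \emph{efficient FCFS}, which serves the critical jobs and gives the other servers to the oldest non-critical jobs.

We will see that under an efficient schedule, and without further arrivals, $W$ is the time that a virtual job of lowest priority waits for a server. The list $R$ gives the remaining sizes on the other servers at that moment. It is convenient to encode $(W,R)$ by the function
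\[
Q(y)=\max\Big\{L-ky,\ \sum_j(r_j-y)^+\Big\},\qquad y\ge0 .
\]
The first term is the maximum for $y\le W$ and the second for $y\ge W$. Thus $Q$ and $(W,R)$ determine each other. An arrival of size $S$ changes $Q$ into
\begin{equation}\label{eq:jump}
Q^+(y)=\max\{Q(0)+S-ky,\ Q(y)+(S-y)^+\}.
\end{equation}

\begin{lemma}\label{lem:Q}
(i) Under an efficient schedule, $Q_{t+s}(y)=Q_t(y+s)$ between arrivals. Hence $(W,R)$ is a Markov process, with the same path under all efficient schedules.

(ii) After any time at which the efficient system is empty, every schedule for the same input has at least as much unfinished work.
\end{lemma}

\begin{proof}
Take $t=0$ and write $W$ for the initial value. Let $s<W$. As long as the total rate has been $k$ and no initially non-critical job has exceeded $W-s$, we have
\[
\sum_j\min(r_j(s),W-s)=k(W-s),
\]
with fewer than $k$ jobs above $W-s$. So the virtual waiting time is $W-s$, at least $k$ jobs are present, and the total rate stays $k$. A non-critical job that reaches $W-s$ becomes critical and is served at rate 1 from then on, so it never exceeds $W-s$. At time $W$ only the jobs in $R$ are left, and all of them are served. This proves (i).

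For (ii), ignore the jobs that arrived before the given time. Any schedule satisfies $Q_{t+s}(y)\ge Q_t(y+s)$ between arrivals, since this holds for both terms of $Q$. The map \eqref{eq:jump} is increasing in $Q$, and $Q(0)=L$.
\end{proof}

For example, let $k=3$ and let the remaining sizes be $7,3,2,1$. Then $W=3$ and $R=(4)$. The first two jobs are critical, and the last two can use the third server in any order. One time unit later $W=2$ and $R=(4)$. If a job of size 2 now arrives, the state jumps to $W=3$ and $R=(3)$, whichever order was used.

\begin{lemma}\label{lem:fcfs}
Apply efficient FCFS to jobs of sizes $r_1,\dots,r_n$, in this order, all available at time 0. It ends at time $\max\{\sum_i r_i/k,\ \max_i r_i\}$. Job $j$ is complete by time
\[
r_j+\frac1k\sum_{i<j}r_i+\frac1k\big(\text{sum of the $k-1$ largest $r_i$ with $i>j$}\big).
\]
\end{lemma}

\begin{proof}
The schedule ends at the first zero of $Q$. Job $j$ waits only while it is non-critical, and hence before time $W$. Before $W$ no critical job leaves or ceases to be critical. So while $j$ waits, all $k$ servers work on earlier jobs or on one fixed set of at most $k-1$ later jobs.
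\end{proof}

\subsection{Steady-state analysis}

\begin{lemma}\label{lem:busy}
The busy period of the efficient system, from an arrival to the empty system until it is empty again, has an exponentially bounded tail.
\end{lemma}

\begin{proof}
Choose $b$ with $\lambda E(X+(S-b)^+)<1$. Call a state slow if it has fewer than $k$ jobs, all of remaining size at most $b$. From a slow state the busy period ends within time $b$ with probability at least $e^{-\lambda b}$. Hence the total slow time in a busy period has an exponentially bounded tail.

The quantity $L/k+(\max_jr_j-b)^+$ increases only at arrivals, by at most $X+(S-b)^+$. Outside slow states it decreases at rate at least 1. So if the busy period exceeds $y$, either the slow time exceeds $\epsilon y$, or the sum of $X_j+(S_j-b)^+$ over its first $y$ time units is at least $(1-\epsilon)y$. For small $\epsilon$, Chernoff's bound shows that the latter is exponentially unlikely.
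\end{proof}

Thus $(W,R)$ has a stationary regenerative version. It is a function of the past input, because a system started empty lies below it and agrees with it from its next empty instant on. Let $U(t)=L(t)/k$ in this version, and let $I(t)$ be the fraction of idle servers. By Lemma~\ref{lem:Q}(ii), every policy has at least $kU(t)$ unfinished work. Applying the same lemma to a schedule that ignores one job, we also see that
\begin{equation}\label{eq:insert}
\text{inserting a job of size $S$ raises $U$ by at most $S/k$ at all times.}
\end{equation}

The process $U$ decreases at rate $1-I$ and jumps by $X$ at arrivals. Equating the mean upward and downward rates of $e^{-sU}$ gives $E(I)=1-\rho$ and
\[
E(e^{-sU})=\frac{(1-\rho)s}{s-\lambda(1-E(e^{-sX}))}\cdot\frac{E(Ie^{-sU})}{1-\rho},\qquad s>0 .
\]
This is the standard work decomposition (see, e.g., \cite{SGH}). It writes $U$ as an independent sum. The first term is the workload $U_1$ of an $M/G/1$ queue with sizes $X$. By the Cram\'er--Lundberg theorem \cite{Asm}, $e^{\gamma y}P(U_1>y)$ is at most 1 and tends to $(1-\rho)/(\lambda E(Xe^{\gamma X})-1)$.

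For the second term, suppose that $I(0)>0$ and $U(0)>y$. Then either the current busy period is older than $y^2$, or some set of at most $k-1$ arrivals in $[-y^2,0]$ has $\sum X_j>y$. This has probability at most
\[
Ke^{-\epsilon y^2}+e^{-\gamma' y}\sum_{i<k}\big(\lambda y^2E(e^{\gamma'X})\big)^i .
\]
Hence $E(Ie^{\gamma U})<\infty$, and dominated convergence yields
\begin{equation}\label{eq:CU}
P(U>y)\sim C_Ue^{-\gamma y},\qquad C_U=\frac{E(Ie^{\gamma U})}{\lambda E(Xe^{\gamma X})-1}.
\end{equation}
In particular, $P(U\ge y)\le Ke^{-\gamma y}$ for all real $y$.

\section{Batch Problem}\label{sec:batch}

From here on, except in Sect.~\ref{sec:special}, we assume $\beta>\gamma$ and take $\gamma'<\beta$.

The \emph{batch} of a window $(x,x+D]$ consists of the jobs that arrive in it. Number them $1,\dots,n$ in order of arrival and put $\alpha_j=a_j-x$. Now make all of them available at time 0 on $k$ empty servers, and define
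\[
F_\theta=\min\sum_{j=1}^ne^{\theta(c_j-\alpha_j)},\qquad 0<\theta\le\gamma .
\]
The minimum is over all schedules, and $c_j$ is the completion time of job $j$. For a given order of completion this is a convex program. Its variables are the $c_j$ and the amounts of service between consecutive completions. So the minimum is attained with piecewise constant rates and is continuous in $\theta$. Let $f(D)=E(F_\gamma)$. Ordinary FCFS gives $c_j\le S_j+\sum_{i<j}X_i$, so $f(D)\le\lambda DE(e^{\gamma S})$ by \eqref{eq:mart}.

Let $M_j=\max_{i>j}S_i$, with $M_n=0$, and put
\[
g_j=\exp\Big\{\theta\Big(S_j+\sum_{i<j}X_i+\frac{k-1}{k}M_j-\alpha_j\Big)\Big\},\qquad G_\theta=\sum_jg_j .
\]
By Lemma~\ref{lem:fcfs}, $g_j$ bounds the cost of job $j$ under efficient FCFS. Take $\theta=\gamma$ and $D\ge2$. For a job inserted at offset $\alpha$ we have $E(e^{\gamma M_j})\le1+\lambda(D-\alpha)E(e^{\gamma S})$. So \eqref{eq:mart} and Jensen's inequality give
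\begin{equation}\label{eq:g}
E(g_j)\le K(1+D-\alpha)^{1-1/k},\qquad E(G_\gamma)\le KD^2 .
\end{equation}
Inserting a job of size $S$ multiplies each other $g_j$ by at most $e^{\gamma S}$. Hence, for any function $\varphi\ge0$,
\begin{equation}\label{eq:mecke}
E\Big(G_\gamma\sum_j\varphi(S_j)\Big)\le KD^3E\big(\varphi(S)e^{\gamma S}\big).
\end{equation}

We next show that a schedule for the batch problem can be cut out of any larger schedule at a small cost. This cost is
\[
\mathcal E_\theta=\sum_j\min\{g_j,\ H_\theta e^{-\theta\alpha_j}\},\qquad\text{where } H_\theta=1+G_\theta+\sum_je^{\theta S_j}.
\]
To estimate it, use \eqref{eq:g} for the jobs with $\alpha_j\le(3/\gamma)\log D$. For the others use $E(nH_\gamma)\le KD^3$, which follows from \eqref{eq:mecke}. This gives
\begin{equation}\label{eq:err}
E(\mathcal E_\gamma)\le KD^{1-1/k}\log D=o(D).
\end{equation}

\begin{lemma}\label{lem:cut}
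Consider any schedule, with departure times $d_j$, of a set of jobs that contains the batch of $(x,x+D]$. Let $v$ have the following property: if all jobs with $a_i\le x$ have left by a time $s\ge v$, then the batch has received at most $k(s-v)$ service by time $s$. Then
\[
e^{\theta(v-x)}(F_\theta-\mathcal E_\theta)\le\sum_{x<a_j\le x+D}e^{\theta(d_j-a_j)}+\sum_{a_i\le x}e^{\theta(d_i-x)} .
\]
\end{lemma}

\begin{proof}
Let $y=\theta^{-1}\log H_\theta$ and $s=v+y$. If some job with $a_i\le x$ leaves after $s$, the last sum is at least $e^{\theta(v-x)}H_\theta$, and $H_\theta\ge G_\theta\ge F_\theta$.

Otherwise, let $p_j$ be the service that job $j$ of the batch has received by time $s$. Then $\sum_jp_j\le ky$ and $p_j\le S_j\le y$. By Lemma~\ref{lem:fcfs}, efficient FCFS delivers the amounts $p_j$ within $[0,y]$. After time $y$, copy the given schedule from time $s$ on. This is a schedule for the batch problem. In it, a job with $d_j\le s$ costs at most $\min\{g_j,e^{\theta(y-\alpha_j)}\}$. Any other job completes at time $d_j-v$ and costs $e^{-\theta(v-x)}e^{\theta(d_j-a_j)}$.
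\end{proof}

\begin{corollary}\label{cor:kappa}
The limit
\begin{equation}\label{eq:kappa}
\kappa=\lim_{D\to\infty}\frac{f(D)}{\lambda D}
\end{equation}
exists and is at most $E(e^{\gamma S})$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:cut} to an optimal schedule for the batch of $(0,D']$, with $\theta=\gamma$ and $v=A(0,x]$. Integrate over $0\le x\le D'-D$ and take expectations. By \eqref{eq:mart},
\[
(D'-D)\big(f(D)-E(\mathcal E_\gamma)\big)\le(D+1/\gamma)f(D').
\]
Let $D'\to\infty$ and then $D\to\infty$. By \eqref{eq:err}, $\liminf f(D)/D\ge\limsup f(D)/D$.
\end{proof}

To join batches together, we need schedules that release all servers at the same time. Call a nonempty set of jobs with total work $kw$ \emph{balanced} if no job is larger than $w$. A \emph{plan} for it is a schedule that ends at time $w$. By Lemma~\ref{lem:fcfs}, efficient FCFS is a plan. For a balanced batch, fix a measurable choice of an \emph{optimal plan}. This is a plan with piecewise constant rates that minimizes
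\[
\bar F=\sum_je^{\gamma Y_j},\qquad Y_j=c_j-\alpha_j .
\]
For other batches put $Y_j=-\infty$ and $\bar F=0$. In both cases $\bar F\le G_\gamma$.

\begin{lemma}\label{lem:plan}
$\limsup_{D\to\infty}E(\bar F)/(\lambda D)\le\kappa$.
\end{lemma}

\begin{proof}
Take $x=0$ and $z=D^{1/3}$. Call the jobs of $(0,D-z]$ the core and the others the fillers. Let $w=A(0,D]$, let $w'=A(D-z,D]$, and let $M$ be the largest size in the batch.

Suppose that $w'\ge2M$. Schedule the core optimally for its own batch problem. Raising rates delays no job, so we may assume that no capacity is unused while a core job could use it. The core then ends by time $w-w'+M\le w-M$. Until it ends, give the spare servers to the fillers in order of arrival. No server idles by time $w-M$, because a server idles only when less than $kM$ work is left. So the remaining jobs are balanced when the core ends, and we finish them by efficient FCFS. The result is a plan. The argument of Lemma~\ref{lem:fcfs} shows that filler $j$ costs at most $g_j$. By \eqref{eq:g},
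\[
E(\bar F)\le f(D-z)+Kz^2+E(G_\gamma;\,w'<2M).
\]

It remains to show that the last term vanishes. By \eqref{eq:mecke}, $E(G_\gamma;M>\sqrt z)\le KD^3e^{-\epsilon\sqrt z}$. If $M\le\sqrt z$ and $w'<2\sqrt z$, then
\[
g_j\le e^{4\gamma\sqrt z}\,e^{\gamma(A(0,u)-u)},\qquad u=\min(\alpha_j,D-z).
\]
By \eqref{eq:mart}, this event contributes at most $\lambda De^{4\gamma\sqrt z}P(w'<2\sqrt z)$. Finally,
\begin{equation}\label{eq:sparse}
P(A(0,z]\le y)\le e^{y}E(e^{-A(0,z]})=e^{y-\epsilon z},
\end{equation}
so both contributions tend to zero.
\end{proof}

\section{Optimal Tail Constant}\label{sec:opt}

\subsection{Lower bound}

Consider any policy $\pi$. At time 0 it has at least $kU(0)$ unfinished work, so Lemma~\ref{lem:cut} applies with $x=0$ and $v=U(0)$. Since $U(0)$ is independent of the batch, taking expectations and using stationarity gives
\begin{equation}\label{eq:low}
E(e^{\theta U})\big(E(F_\theta)-E(\mathcal E_\theta)\big)\le\lambda(D+1/\theta)E(e^{\theta T}),\qquad\theta<\gamma .
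\end{equation}
Multiply by $1-\theta/\gamma$ and let $\theta\uparrow\gamma$. Integrating the tails shows that
\[
(1-\theta/\gamma)E(e^{\theta U})\to C_U,\qquad\limsup\,(1-\theta/\gamma)E(e^{\theta T})\le C(\pi).
\]
Both $F_\theta$ and $\mathcal E_\theta$ are continuous in $\theta$ and bounded by $n+G_\gamma$, so their means converge. Now divide by $\lambda D$ and let $D\to\infty$. By \eqref{eq:err} and \eqref{eq:kappa},
\begin{equation}\label{eq:lower}
C(\pi)\ge\kappa C_U .
\end{equation}

\subsection{The policy}\label{sec:policy}

We divide each busy period into windows whose length grows slowly. The \emph{age} of a time point is its distance from the start of its busy period. For each busy period, draw independent uniform variables $\xi$ and $\zeta$ on $(0,1)$. Let $\Gamma_0=\zeta+\mathbb Z$. Let $\Gamma_{m+1}$ consist of every second point of $\Gamma_m$, with a fair coin choosing between the two possibilities. For $m\ge1$, let $z_m$ be the first point of $\Gamma_m$ after
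\[
\eta_m=\exp\{(m+\xi)^2\}.
\]
Up to age $z_1$ the windows are the cells of $\Gamma_0$. Between ages $z_m$ and $z_{m+1}$ they are the cells of $\Gamma_m$, which have length $2^m$.

A batch becomes the \emph{head} when all jobs of earlier batches have left. It receives a plan if, at that moment, its window has closed and its remaining sizes are balanced. This is its optimal plan if none of its jobs has been served yet. Otherwise it is the efficient FCFS plan for its remaining sizes. The policy $\pi^*$ acts as follows.
\begin{itemize}
\item If the head has a plan, serve the $l$ critical jobs outside the head at rate 1, and run the plan at speed $(k-l)/k$.
\item If the head has no plan, apply efficient FCFS to all jobs present.
\end{itemize}

This policy is online. It is also efficient. Indeed, the unfinished part of a plan is balanced, with work $kw$, say. If any other job is present, then $W>w$, so no job of the head is critical and $l\le k-1$. If no other job is present, then $W=w$, and the plan itself serves each job of remaining size $w$ at rate 1. Hence the workload under $\pi^*$ is $kU$, and its busy periods depend on the input only.

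We first bound the delay that critical jobs can cause. Let $A_h(x,y]$ be the part of $A(x,y]$ due to jobs of size larger than $h$.

\begin{lemma}\label{lem:delay}
Let $h>0$, and let job $j$ of the window $(x,x+D]$ have response time larger than $t$ under $\pi^*$. If its batch is served by its optimal plan, then
\begin{equation}\label{eq:da}
t\le U(x)+Y_j+A_h(x+D,x+D+t]+3kh .
\end{equation}
Otherwise,
\begin{equation}\label{eq:db}
t\le U(a_j-)+S_j+A_h(a_j,a_j+t]+3kh .
\end{equation}
Under efficient FCFS, \eqref{eq:db} holds for every job with response time larger than $t$.
\end{lemma}

\begin{proof}
We use the following observation. Let $\mathcal J$ be a set of jobs that have all arrived. Consider the later times at which some job of size at most $h$ is critical and the non-critical jobs of $\mathcal J$ are served at total rate at least 1. These times add up to at most $kh$. Indeed, at such times $W\le h$, so $\sum_{i\in\mathcal J}\min(r_i,h)$ is at most $kh$ and decreases at rate at least 1. This sum never increases.

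For \eqref{eq:da}, consider the interval $(x,a_j+t]$. The batch is not served before its plan starts. So no server idles in this interval, since otherwise a job of the batch would be served early, either at once or on arrival. For the same reason, jobs of later batches are served only when they are critical. Remove the times at which such a job of size at most $h$ is critical. By the observation, applied to the jobs that arrived by $x+D$, these last at most $kh$. At all other times the $k$ servers work on earlier batches, on the plan before $j$ completes, or on later jobs larger than $h$. These amounts of work are at most $kU(x)$, $kc_j$ and $kA_h(x+D,x+D+t]$. The interval has length $t+\alpha_j$, so \eqref{eq:da} follows.

For \eqref{eq:db}, split $(a_j,a_j+t]$ at the moment when the batch of $j$ receives a plan, if that occurs in this interval. Let $r_i$ be the remaining sizes at the end of the first part. In the first part, $j$ is served for a time $S_j-r_j$. While it waits, all servers work on jobs that arrived before it or on critical jobs. In the second part, all servers work on the plan or on critical jobs. By Lemma~\ref{lem:fcfs}, the work in the plan up to the completion of $j$ is at most
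\[
kr_j+\sum_{i<j}r_i+\sum_{i>j,\,S_i>h}r_i+kh,
\]
where the sums are over the batch. By the observation, later critical jobs of size at most $h$ are served during at most $kh$ of the waiting time in the first part, and during at most $kh$ of the second part. Over both parts, the jobs that arrived before $j$ account for at most $kU(a_j-)$ work, and the later jobs larger than $h$ for at most $kA_h(a_j,a_j+t]$. Adding up gives \eqref{eq:db}. Under efficient FCFS there is no second part.
\end{proof}

\subsection{Upper bound}

Call a job \emph{late} if its response time under $\pi^*$ exceeds $t$. Late jobs arrive at rate $\lambda P(T>t)$. Call a class of late jobs \emph{negligible} if its rate is $o(e^{-\gamma t})$. We discard negligible classes until each remaining job has response time $U(x)+Y_j$. Put
\[
t_1=t/\log t,\qquad b=\log^2t,\qquad h=K_0\log t,
\]
where $K_0$ is so large that $tE(e^{\gamma'X};S>h)$ is bounded. Then $E(e^{\gamma'A_h(0,2t]})$ is bounded.

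\medskip\noindent\emph{Step 1: the age of the job.} By Lemma~\ref{lem:busy}, jobs that arrive at an age above $t\log t$ are negligible. If $j$ arrives at an age below $t_1$, its window ends before $a_j+t_1$ for large $t$. Since $Y_j\le A(x,x+D]$, both \eqref{eq:da} and \eqref{eq:db} then imply
\[
t-3kh\le S_j+\sum_{i\ne j,\ |a_i-a_j|\le t_1}X_i+A_h(a_j+t_1,a_j+2t].
\]
By Chernoff's bound this has probability at most $e^{-\gamma't+O(t_1)}$. So these jobs are negligible too.

\medskip\noindent\emph{Step 2: averaging over windows.} The windows that remain start at ages in $[t_1/2,\,t\log t]$. Windows of length $2^m$ start at ages in $[\eta_m,2\eta_{m+1}]$. So this length can occur only if
\[
\sqrt{\log(t_1/4)}-1\le m+\xi\le\sqrt{\log(t\log t)} .
\]
Let $q_m$ be the probability of this event. Since $\xi$ is uniform, $\sum_mq_m$ is the length of the interval. Thus
\begin{equation}\label{eq:q}
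\sum_mq_m=1+o(1).
\end{equation}
If $q_m>0$, then $D=2^m$ is of order $2^{\sqrt{\log t}}$, so $b=o(D)$ and $D=t^{o(1)}$. All estimates below are uniform in these $m$.

Given the input and $\xi$, the grid $\Gamma_m$ is uniformly shifted. Let $Z(x)\ge0$ be any function of the input as seen from time $x$. It follows that the sum of $Z(x)$ over the starting points of the remaining windows of length $D=2^m$ has a mean per unit time of at most
\begin{equation}\label{eq:avg}
q_mE(Z(0))/D .
\end{equation}
Hence a class is negligible if its mean number in a fixed window is $o(e^{-\gamma t})$.

\medskip\noindent\emph{Step 3: large jobs.} We discard a late job if some job larger than $b$ arrives within distance $t^2$ of it. Count the pairs of a late job and such a large job by the Mecke formula, using $P(U\ge y)\le Ke^{-\gamma y}$.

In \eqref{eq:db}, the three random terms are independent. The large job is either $j$ itself or, by \eqref{eq:insert}, raises the right-hand side by at most its size divided by $k$. In \eqref{eq:da}, the three random terms are also independent, and $\sum_je^{\gamma Y_j}\le G_\gamma$. A large job outside the window is handled in the same way, and one inside the window is handled by \eqref{eq:mecke}. In all cases the rate is at most
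\[
t^{K}e^{-\gamma t}E(e^{\gamma S};S>b)\le t^Ke^{-\gamma t-\epsilon b}=o(e^{-\gamma t}).
\]

For the remaining late jobs we use Lemma~\ref{lem:delay} with $b$ in place of $h$. The terms $A_b$ vanish. In particular, their windows satisfy
\begin{equation}\label{eq:crude}
U(x)+A(x,x+D]\ge t-Kb .
\end{equation}

\medskip\noindent\emph{Step 4: atypical windows.} First discard the windows with $U(x-D)<t/2$. Write $A=A(x-D,x+D]$. By \eqref{eq:crude}, such a window contains a remaining late job only if $U(x-D)\ge t-Kb-A$ and $A\ge t/3$. The mean number of these jobs is at most
\[
Ke^{-\gamma t+Kb}E(ne^{\gamma A};A\ge t/3)\le e^{-\gamma t-(\gamma'-\gamma)t/3+KD}=o(e^{-\gamma t}).
\]

For the other windows, $U\ge t/4$ throughout $[x-D,x+2D]$. All jobs present in this interval have size at most $b$, so no server idles. Therefore $U(a_j-)=U(x)+A(x,a_j)-\alpha_j$, and each remaining late job satisfies
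\begin{equation}\label{eq:fine}
U(x)+Y_j'\ge t-Kb,\qquad Y_j'=\max\{Y_j,\ A(x,a_j)-\alpha_j\}.
\end{equation}
Note that $\sum_je^{\gamma Y'_j}\le2G_\gamma$.

Next discard the windows for which one of
\[
A(x-D/2,x],\qquad A(x,x+D],\qquad A(x+D,x+2D]
\]
is at most $2b$. By \eqref{eq:sparse}, each of these events has probability at most $e^{2b-\epsilon D}$. On the first event, use \eqref{eq:fine} and $U(x)\le U(x-D/2)+2b$. On the second, use \eqref{eq:crude}. On the third, use \eqref{eq:fine}. Disjoint intervals have independent input, so in each case the mean number of late jobs is at most $KD^2e^{-\gamma t+Kb-\epsilon D}=o(e^{-\gamma t})$.

\medskip\noindent\emph{Step 5: the remaining windows.} Consider a window that still contains a late job. Let $B$ be its batch, and let $B'$ be the preceding batch, whose window starts at $x-D$ or at $x-D/2$. To decide which jobs of $B$ are late, we may delete the arrivals after $x+D+t$. Then all jobs of the busy period have size at most $b$. As long as $U>b$, no job is critical, and $\pi^*$ either runs a plan at full speed or serves the $k$ oldest jobs. We follow the system from time $x-D$ while this lasts.

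Since $U\ge t/4$ when the window of $B'$ opens, $B'$ becomes the head after time $x+2D$. Before that, a job of $B'$ is served only when fewer than $k$ jobs of earlier batches remain. These are too few to have a plan, so all of them are in service and leave within time $b$. Thus $B'$ loses at most $kb$ of its work, which initially exceeds $2kb$. It keeps more than $k$ unfinished jobs, so no later job is served. It is also balanced when it becomes the head, so it receives a plan.

Hence $B$ becomes the head at time $x+U(x)$, unserved and balanced, and receives its optimal plan. The jobs of $(x+D,x+2D]$ are not served until $B$ is finished, so $U>b$ does hold throughout. Job $j$ of $B$ is therefore late exactly when $U(x)+Y_j>t$.

We also know that $U(x)\ge t/4$. By \eqref{eq:CU} and independence,
\[
E\Big(\sum_j\mathbf 1\{U(x)\ge\max(t-Y_j,\,t/4)\}\Big)\le(C_U+o(1))\,e^{-\gamma t}E(\bar F).
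\]
Combining this with \eqref{eq:q}, \eqref{eq:avg} and Lemma~\ref{lem:plan}, we obtain
\[
\lambda P(T>t)\le(\lambda\kappa C_U+o(1))e^{-\gamma t}.
\]
Together with \eqref{eq:lower}, this proves our main result.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $\rho<1$, and assume \eqref{eq:gamma} and $\beta>\gamma$. The online policy $\pi^*$ minimizes the tail constant over all policies, including those that know the future input. The minimum is
\[
C(\pi^*)=\kappa C_U=\frac{E(Ie^{\gamma U})}{\lambda E(Xe^{\gamma X})-1}\ \lim_{D\to\infty}\frac{f(D)}{\lambda D}.
\]
\end{theorem}

\subsection{Special case $\beta<\gamma$}\label{sec:special}

We now assume \eqref{eq:gamma} and $P(S>t)=e^{-\beta t+o(t)}$ with $\beta<\gamma$. Batches are no longer needed, and we use efficient FCFS. The results of Sect.~\ref{sec:model} and the bound \eqref{eq:db} did not use $\beta>\gamma$. Tag a job of size $S$ that arrives at time 0. Let $\delta=1/(4k^2)$, and take $h=K_0\log t$ as before. By \eqref{eq:db},
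\[
P\big(T>t,\ S\le(1-\delta)t\big)\le t^Ke^{-\gamma t}E\big(e^{\gamma S};S\le(1-\delta)t\big)\le e^{-\beta t-(\gamma-\beta)\delta t+o(t)} .
\]

Next suppose that $S>(1-\delta)t$, $T>S$ and $U(0-)\le\delta t$. Efficient FCFS always serves the oldest job. So the earlier jobs have left by time $k\delta t$, and after that the tagged job is served without interruption. It must therefore be non-critical at some time before $k\delta t$. Its remaining size then exceeds $t/2$. So $W>t/2$, and the other jobs hold at least $(k-1)W\ge t/2$ work. This forces
\[
A(0,k\delta t]\ge t/(2k)-\delta t .
\]
By \eqref{eq:mart}, this event has probability at most $e^{-\gamma\delta t}$. Since also $P(U>\delta t)\le Ke^{-\gamma\delta t}$, we get
\[
P\big(T>S>(1-\delta)t\big)\le Ke^{-\gamma\delta t}P\big(S>(1-\delta)t\big)= e^{-\beta t-(\gamma-\beta)\delta t+o(t)} .
\]
Outside these two events, $T>t$ implies $S>t$. As $T\ge S$ under every policy, we have the following result.

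\begin{theorem}\label{thm:light}
Assume \eqref{eq:gamma} and $P(S>t)=e^{-\beta t+o(t)}$ with $\beta<\gamma$. Under efficient FCFS, $P(T>t)\sim P(S>t)$. No policy has an asymptotically smaller tail.
\end{theorem}

\begin{remark}
The rate $\gamma$ is strictly decreasing in $\lambda$. So Theorems~\ref{thm:main} and~\ref{thm:light} cover every load for bounded sizes, and every load but one for phase-type sizes. We do not treat the boundary case $\beta=\gamma$. We also have no closed form for $\kappa$, and we do not claim that optimal plans can be computed quickly.
\end{remark}

\section{Comparison with FCFS and Boost}\label{sec:comp}

We return to the case $\beta>\gamma$ and show that an optimal online policy can never lose more capacity than an efficient one.

First, $\kappa$ is positive. If $U(0)>0$, some job that arrived by time 0 leaves no earlier than $U(0)$. Hence $E(e^{\theta U})\le1+(\lambda/\theta)E(e^{\theta T})$ under every policy. Applying this to $\pi^*$ and letting $\theta\uparrow\gamma$ gives $\kappa\ge\gamma/\lambda$.

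Now let $\pi$ be an online policy with workload $kU_\pi$. Suppose that $\Delta=U_\pi-U$ is positive with positive probability. The derivation of \eqref{eq:low} applies with $v=\min(U_\pi(0),y)$ for each $y$. Letting $y\to\infty$ and continuing as before gives
\begin{equation}\label{eq:own}
C(\pi)\ge\kappa\,\liminf_{\theta\uparrow\gamma}\,(1-\theta/\gamma)E(e^{\theta U_\pi}).
\end{equation}
We show that this lower limit exceeds $C_U$.

Let $\tau$ be the first time after 0 at which the efficient system has an idle server. Let $M(s)$ be the largest size that arrives in $(0,s]$. If $\tau<\infty$, then at most $k-1$ jobs are unfinished at time $\tau$. Counting the finished work gives
\begin{equation}\label{eq:tau}
k\tau\ge W(0)+kA(0,\tau]-(k-1)M(\tau).
\end{equation}
Let $\tilde P$ be the law of the future input that has density $e^{\gamma(A(0,s]-s)}$ on each interval $(0,s]$. Under $\tilde P$, the process $A$ is compound Poisson with mean rate $\mu=\lambda E(Xe^{\gamma X})>1$, and $M(s)/s\to0$ almost surely. By \eqref{eq:tau}, there is a $w_0$ such that $\tilde P(\tau=\infty)\ge1/2$ from every state with $W(0)\ge w_0$.

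The difference $\Delta$ decreases at rate at most 1, and only when the efficient system has an idle server. Choose $\delta>0$ with $P(\Delta\ge2\delta)>0$. A burst of arrivals within time $\delta$ can raise $W$ above $w_0$. So the event $\{\Delta\ge\delta,\ W\ge w_0\}$ has positive probability. Mark an integer time if this event holds at that time, and at no earlier integer time since the efficient system last had an idle server. Time 0 is marked with some probability $p>0$, and whether it is marked depends only on the past.

The intervals from the marked times to the next idle server are disjoint, and $\Delta\ge\delta$ on them. Also $U(s)\ge A(0,s]-s$ for $s<\tau$. By Markov's inequality, $\tilde P(A(0,s]\le4\mu s)\ge3/4$. Stationarity and the change of measure now give
\[
E(e^{\theta U};\Delta\ge\delta)\ge E\Big(\int_0^\tau e^{\theta U(s)}ds;\ 0\text{ is marked}\Big)\ge\frac p4\int_0^\infty e^{-4\mu(\gamma-\theta)s}ds=\frac{p}{16\mu(\gamma-\theta)} .
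\]
Since $E(e^{\theta U_\pi})\ge E(e^{\theta U})+(e^{\theta\delta}-1)E(e^{\theta U};\Delta\ge\delta)$, inequality \eqref{eq:own} yields $C(\pi)>\kappa C_U$.

Finally, choose $s>0$ with $P(s\le S\le1.1s)>0$. With positive probability, $k+1$ jobs with sizes in this range arrive to the empty efficient system within time $0.1s$, and no other job arrives within time $2s$ of the first. The efficient system is empty again by time $0.1s+1.1s(k+1)/k\le1.75s$. A non-preemptive policy needs at least time $2s$, because two of the jobs use the same server. A preemptive policy that serves jobs by fixed ranks needs at least time $1.9s$, because the lowest ranked job waits from time $0.1s$ until at least time $s$. In both cases $P(\Delta>0)>0$. We have proved the following theorem.

\begin{theorem}
Under the assumptions of Theorem~\ref{thm:main}, an online policy with tail constant $\kappa C_U$ has workload $kU$ almost surely. In particular, every non-preemptive online policy is strictly suboptimal. So is every policy that serves jobs by a rank fixed at arrival, including FCFS and Boost with any boost function.
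\end{theorem}

\end{document}
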